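\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{intro-thm}{Theorem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
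\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{$\A^1$-connected components and iterated chain groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balwe, Hogadi and Sawant showed that iterating the functor of $\A^1$-chain connected components yields the sheaf $\pi_0^{\A^1}$, provided that a conjecture of Morel holds. The conjecture is false, but the formula is known to remain valid on fields. We prove an unconditional formula in every dimension: on smooth schemes of dimension at most $n$, the sheaf $\pi_0^{\A^1}$ is computed by the same iteration, carried out with $n$-groupoids in place of sets. We show that this bound is optimal for every $n$, even for smooth projective varieties over an infinite field. We also construct a single smooth projective variety whose stalks of $\pi_0^{\A^1}$ contain those of all quasi-projective schemes. For this variety, no finite $n$ computes the whole sheaf.
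\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

The $\A^1$-homotopy theory of Morel and Voevodsky \cite{MV} attaches a sheaf $\pi_0^{\A^1}(\sX)$ of \emph{$\A^1$-connected components} to every scheme over a field $k$, and more generally to every simplicial Nisnevich sheaf $\sX$ on $Sm/k$. Its definition involves the localization functor $L_{\A^1}$, which is built from homotopies of all orders. One would like to know how much of this information is really needed.

The simplest approximation is the sheaf $\sS(\sF)$ of \emph{$\A^1$-chain connected components} of Asok and Morel \cite{AM}. It is the quotient of a sheaf of sets $\sF$ by homotopies parametrized by the affine line. Balwe, Hogadi and Sawant \cite[Theorem 1]{BHS} proved that $\sL(\sF) := \varinjlim_m \sS^m(\sF)$ is $\A^1$-invariant. They deduced that the canonical map
\begin{equation}\label{eq BHS}
\pi_0^{\A^1}(\sF) \to \sL(\sF)
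\end{equation}
is an isomorphism if Morel's conjecture \cite[Conjecture 1.12]{Morel} on the $\A^1$-invariance of $\pi_0^{\A^1}$ is true. The conjecture holds for motivic $H$-groups \cite{Choudhury} and for smooth projective complex surfaces \cite{BS}, but Ayoub \cite{Ayoub} has disproved it in general. What survives for an arbitrary $\sF$ is a theorem of Balwe, Rani and Sawant \cite[Theorem 1.1]{BRS}: the map \eqref{eq BHS} is bijective on finitely generated separable field extensions of $k$. This covers test schemes of dimension $0$. In this paper, we treat test schemes of every dimension.

Let $\Sing$ be the singular construction and let $\tau_{\leq n}$ be the $n$th Postnikov truncation of Nisnevich sheaves. Set
\[
\sS_n(\sX) := \tau_{\leq n} \Sing (\sX), \qquad \sL_n(\sX) := \varinjlim_m \sS_n^m(\sX).
\]
Thus $\sS_n(\sX)$ is a sheaf of $n$-groupoids, which involves only homotopies parametrized by $\A^q$ with $q \leq n+1$. Let $\pi_0^{(n)}(\sX)$ be the sheaf of connected components of $\sL_n(\sX)$. We obtain a tower of epimorphisms
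\[
\pi_0^{\A^1}(\sX) \to \cdots \to \pi_0^{(2)}(\sX) \to \pi_0^{(1)}(\sX) \to \pi_0^{(0)}(\sX).
\]
For a sheaf of sets $\sF$, the last term is $\sL(\sF)$ and the composite is \eqref{eq BHS}.

\begin{intro-thm}[Proposition \ref{prop universal}, Theorem \ref{thm comparison}]\label{intro comparison}
Let $\sX$ be a simplicial sheaf on $Sm/T$, where $T$ is the spectrum of a field or any Noetherian scheme of finite dimension, and let $n \geq 0$. Then $\sL_n(\sX)$ is $\A^1$-local. If $U$ is an essentially smooth $T$-scheme of dimension $d$, the map $L_{\A^1}(\sX)(U) \to \sL_n(\sX)(U)$ is bijective on $\pi_i$ for $i \leq n-d$ and surjective for $i=n-d+1$. Moreover,
\[
\pi_0^{\A^1}(\sX)(U) \to \pi_0^{(n)}(\sX)(U)
\]
is a bijection whenever $\dim U \leq n$.
\end{intro-thm}

The case $n=0$ is the theorem of \cite{BRS}. The functor $\sL_n$ is the universal $n$-truncated $\A^1$-localization. It has been studied by Maity \cite{Maity}, who shows that over a perfect field $\sL_n(\sX)$ is trivial if and only if $\tau_{\leq n}L_{\A^1}(\sX)$ is. The proof of Theorem \ref{intro comparison} is short. It applies to morphisms a form of connectivity that Bouis and Kundu \cite{BK} introduced for objects, following Ayoub's notion of weak connectivity.

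Most of the paper is devoted to showing that Theorem \ref{intro comparison} cannot be improved. For proper schemes, $\sS$ alone computes $\pi_0^{\A^1}$ on fields (\cite[Theorem 2.4.3]{AM}, \cite[Theorem 2]{BHS}), so one might expect a better bound for smooth projective varieties. There is none.

\begin{intro-thm}[Theorem \ref{thm sharp}]\label{intro sharp}
Let $k$ be an infinite field. For every $n \geq 0$, there exist a smooth projective variety $X_n$ over $k$ and a smooth Henselian local scheme $U$ of dimension $n+1$ such that $\pi_0^{\A^1}(X_n)(U) \to \pi_0^{(n)}(X_n)(U)$ is not injective.
\end{intro-thm}

For $n=0$, this says that the theorem of \cite{BRS} does not extend from fields to Henselian discrete valuation rings. It also follows that none of the sheaves $\pi_0^{\A^1}(X_n)$ is $\A^1$-invariant. One could still hope for a weak form of \eqref{eq BHS}, in which each variety $X$ satisfies $\pi_0^{\A^1}(X) = \pi_0^{(n)}(X)$ for some $n$ depending on $X$. The following universality theorem rules this out as well.

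\begin{intro-thm}[Theorem \ref{thm universal}, Corollary \ref{cor universal}]\label{intro universal}
Let $k$ be an infinite field. There exists a smooth projective variety $X$ over $k$ with the following property. Let $Y$ be any quasi-projective $k$-scheme, let $(U,u)$ be any smooth Henselian local scheme, and let $U'$ be the Henselization of $U \times \A^4$ at $(u,0)$. Then there are compatible injections
\[
\pi_0^{\A^1}(Y)(U) \hookrightarrow \pi_0^{\A^1}(X)(U'), \qquad \pi_0^{(n)}(Y)(U) \hookrightarrow \pi_0^{(n)}(X)(U') \quad (n \geq 0).
\]
Consequently, none of the maps $\pi_0^{(n+1)}(X) \to \pi_0^{(n)}(X)$ is an isomorphism.
\end{intro-thm}

Section \ref{section truncated} sets up the functors $\sL_n$ and proves Theorem \ref{intro comparison}. In Section \ref{section projective}, we explain how to transfer examples from singular, non-proper families to smooth projective varieties without changing the test scheme. Section \ref{section examples} contains the constructions that prove Theorems \ref{intro sharp} and \ref{intro universal}.

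\section{Truncated \texorpdfstring{$\A^1$}{A1}-localizations of a simplicial sheaf}
\label{section truncated}

\subsection{Definitions and first properties}

Let $T$ be a Noetherian scheme of finite dimension and let $Sm/T$ be the category of smooth $T$-schemes of finite type. A \emph{space} is a simplicial set, and all limits, colimits and fibres of spaces are homotopical. By a \emph{sheaf} we mean a presheaf of spaces satisfying Nisnevich descent: it takes $\emptyset$ to a contractible space and elementary Nisnevich squares to cartesian squares (see \cite[\S 3.1]{MV}). Filtered colimits of sheaves are therefore computed sectionwise. We write $a$ for sheafification, that is, simplicially fibrant replacement. Every $T$-scheme, smooth or not, defines a sheaf of sets on $Sm/T$.

An \emph{essentially smooth} scheme is a Noetherian scheme which is a cofiltered limit of smooth $T$-schemes along affine \'etale maps. We evaluate presheaves on such schemes by taking the colimit; descent is preserved. An essentially smooth scheme which is local and Henselian is called a \emph{smooth Henselian local scheme}, and the values on these are the \emph{stalks}. Sheafification does not change stalks, and a map of sheaves is an equivalence if it is one on stalks.

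A presheaf $\sX$ is \emph{$\A^1$-invariant} if $\sX(V) \to \sX(V \times \A^1)$ is an equivalence for all $V$. The $\A^1$-invariant sheaves are the $\A^1$-local objects of \cite{MV}. Let $\Delta^q \cong \A^q$ be the algebraic $q$-simplex. The presheaf $\Sing(\sX)$ sends $V$ to the realization of the simplicial space $\sX(V \times \Delta^{\bullet})$. It is the universal $\A^1$-invariant presheaf under $\sX$.

A sheaf is \emph{$n$-truncated} if its values have no homotopy in degrees $>n$. We write $\tau_{\leq n}\sX$ for the universal $n$-truncated sheaf under a presheaf $\sX$; its stalks are the $n$-truncations of those of $\sX$. We put $\tau_{\leq \infty} = a$.

\begin{defn}
For a sheaf $\sX$ and $0 \leq n \leq \infty$, let
\[
\sS_n(\sX) := \tau_{\leq n}\Sing(\sX), \qquad \sL_n(\sX) := \varinjlim \left( \sX \to \sS_n(\sX) \to \sS_n^2(\sX) \to \cdots \right).
\]
Let $\pi_0^{(n)}(\sX)$ be the sheaf of sets associated with $V \mapsto \pi_0(\sL_n(\sX)(V))$.
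\end{defn}

On sheaves of sets, $\sS_0$ and $\sL_0$ are the functors $\sS$ and $\sL$ of \cite{BHS}. All these constructions commute with restriction to $Sm/T'$ when $T'$ is smooth over $T$.

\begin{prop}\label{prop universal}
The sheaf $\sL_n(\sX)$ is $n$-truncated and $\A^1$-invariant, and $\sX \to \sL_n(\sX)$ is universal among maps to such sheaves. In particular, $\sL_\infty = L_{\A^1}$ and $\pi_0^{(\infty)} = \pi_0^{\A^1}$, and every $\sL_n$ inverts $\A^1$-weak equivalences.
\end{prop}

\begin{proof}
The sheaf $\sL_n(\sX)$ is the sectionwise colimit of the sequence
\[
\Sing(\sX) \to \sS_n(\sX) \to \Sing(\sS_n(\sX)) \to \sS_n^2(\sX) \to \cdots.
\]
Its terms are alternately $\A^1$-invariant presheaves and $n$-truncated sheaves, and both classes are closed under filtered colimits. Each arrow, as well as $\sX \to \Sing(\sX)$, induces an equivalence on spaces of maps to an $n$-truncated $\A^1$-invariant sheaf.
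\end{proof}

\begin{lem}\label{lem fibre}
Let $\sG$ be an $\A^1$-invariant sheaf of sets, let $\sX \to \sG$ be a map of sheaves and let $\sX_g$ be its fibre over $g \in \sG(T)$. For $0 \leq n \leq \infty$, the sheaf $\sL_n(\sX_g)$ is the fibre of $\sL_n(\sX) \to \sG$ over $g$. In particular, $\sL_n(\sX_g)(V)$ is a union of connected components of $\sL_n(\sX)(V)$ for every essentially smooth $V$.
\end{lem}

\begin{proof}
The simplicial space $\sX(V \times \Delta^\bullet)$ maps to the constant simplicial set $\sG(V)$, so it is the disjoint union of its fibres. Hence $\Sing$ commutes with taking the fibre over $g$. The same is true of $\tau_{\leq n}$ and of filtered colimits, as one sees on stalks.
\end{proof}

\subsection{An unconditional description of \texorpdfstring{$\pi_0^{\A^1}(\sX)$}{pi0A1(X)}}

A map of spaces is \emph{$c$-connected} if all its fibres are $(c-1)$-connected. Here $(-1)$-connected means non-empty, and there is no condition on the map when $c<0$. Equivalently, the map is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$, for all base points. The \emph{codimension} of a point of a scheme is the dimension of its local ring.

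The next lemma is a known refinement of the bound on the homotopy dimension of the Nisnevich site (compare \cite[\S 3]{CM} and \cite[\S 2]{BK}). We include a proof.

\begin{lem}\label{lem sections}
Let $V$ be a Noetherian scheme, let $\sF$ be a sheaf on its small Nisnevich site and let $j \geq -1$. Suppose that the stalk of $\sF$ at every point of codimension $e \leq j$ of an \'etale $V$-scheme is $(j-e-1)$-connected. Then $\sF$ has a section over an open subset of $V$ containing all points of codimension $\leq j$.
\end{lem}

\begin{proof}
We use induction on $j$. For $j=-1$, take the empty subset. Let $j \geq 0$. By induction, there is a section $s_1$ over $V_1 = V \setminus Z$, where $Z$ is a reduced closed subscheme all of whose points have codimension $\geq j$ in $V$. The points $z_1, \ldots, z_r \in Z$ of codimension exactly $j$ are generic points of $Z$, and the stalks there are non-empty. So there is a section $s_2$ over an \'etale $V$-scheme $V_2$ which has points $z_i'$ above $z_i$ with the same residue fields. After shrinking $V_2$ around the $z_i'$, the map $V_2 \times_V Z \to Z$ is an open immersion.

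On $W = V_1 \times_V V_2$, the sheaf of paths from $s_1$ to $s_2$ satisfies the hypothesis for $j-1$. Thus there is such a path over $W \setminus Z'$, where $Z' \subset W$ is closed and all its points have codimension $\geq j$. The points $z_i'$ have codimension $j$ and do not lie in $W$, so they do not lie in the closure of $Z'$ in $V_2$. Remove this closure from $V_2$. Now $V_1$ and $V_2$ form an elementary Nisnevich cover of an open subset containing $V_1$ and all the $z_i$, and the sections $s_1$ and $s_2$ glue along the path.
\end{proof}

\begin{defn}
A map of sheaves $\phi \colon \sX \to \sY$ is \emph{perversely $c$-connected} if $\sX(U) \to \sY(U)$ is $(c - \dim U)$-connected for every smooth Henselian local scheme $U$.
\end{defn}

Such maps are closed under composition and filtered colimits.

\begin{lem}\label{lem perverse}
Let $\phi \colon \sX \to \sY$ be perversely $c$-connected.
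\begin{itemize}
\item[(1)] For every essentially smooth scheme $V$, the map $\sX(V) \to \sY(V)$ is $(c - \dim V)$-connected.
\item[(2)] The map $\sS_\infty(\phi)$ is perversely $c$-connected.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $d = \dim V$ and let $\sF$ be the fibre of $\phi$ over a point of $\sY(V)$, viewed as a sheaf on the small site of $V$. Its stalks in codimension $e$ are $(c-e-1)$-connected. Let $0 \leq i \leq c-d$ and consider a map $S^{i-1} \to \sF(V)$, where $S^{-1} = \emptyset$. The sheaf of its extensions to the $i$-disc has $(c-e-1-i)$-connected stalks in codimension $e$, and $c-e-1-i \geq d-e-1$. By Lemma \ref{lem sections} with $j=d$, an extension exists over $V$. Hence $\sF(V)$ is $(c-d-1)$-connected.

(2) Let $U$ be a smooth Henselian local scheme of dimension $e$. By (1), the map $\sX(U \times \Delta^q) \to \sY(U \times \Delta^q)$ is $(c-e-q)$-connected. A map of simplicial spaces which is $(m-q)$-connected in each degree $q$ has an $m$-connected realization \cite[Lemma 2.4]{ERW}. So $\Sing(\sX)(U) \to \Sing(\sY)(U)$ is $(c-e)$-connected. This map is the stalk of $\sS_\infty(\phi)$ at $U$.
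\end{proof}

\begin{thm}\label{thm comparison}
Let $\sX$ be a sheaf on $Sm/T$, let $0 \leq n < \infty$ and let $U$ be an essentially smooth $T$-scheme. Then $L_{\A^1}(\sX)(U) \to \sL_n(\sX)(U)$ is $(n+1-\dim U)$-connected. If $\dim U \leq n$, then $\pi_0^{\A^1}(\sX)(U) \to \pi_0^{(n)}(\sX)(U)$ is a bijection.
\end{thm}

\begin{proof}
We claim that $\phi_m \colon \sS_\infty^m(\sX) \to \sS_n^m(\sX)$ is perversely $(n+1)$-connected for all $m$. This is clear for $m=0$. The map $\phi_{m+1}$ is the composite
\[
\sS_\infty(\sS_\infty^m(\sX)) \xrightarrow{\sS_\infty(\phi_m)} \sS_\infty(\sS_n^m(\sX)) \longrightarrow \tau_{\leq n}\sS_\infty(\sS_n^m(\sX)).
\]
The first arrow is perversely $(n+1)$-connected by induction and Lemma \ref{lem perverse}(2). The second is $(n+1)$-connected on every stalk. This proves the claim.

Passing to the colimit, we find that $L_{\A^1}(\sX) \to \sL_n(\sX)$ is perversely $(n+1)$-connected. Lemma \ref{lem perverse}(1) gives the first assertion. If $\dim U \leq n$, then $\pi_0^{\A^1}(\sX) \to \pi_0^{(n)}(\sX)$ is bijective on all stalks of the small Nisnevich site of $U$, which gives the second.
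\end{proof}

The second part of the next corollary is an unconditional form of the condition that \cite[Proposition 2.17]{BHS} shows to be equivalent to Morel's conjecture.

\begin{cor}
For every sheaf $\sX$, the map $L_{\A^1}(\sX) \to \varprojlim_n \sL_n(\sX)$ is an equivalence. If $\dim U \leq n$, then $\pi_0^{\A^1}(\sX)(U) \to \pi_0^{\A^1}(\tau_{\leq n}\sX)(U)$ is a bijection.
\end{cor}

\begin{proof}
For fixed $U$, the connectivity in Theorem \ref{thm comparison} tends to infinity with $n$. For the second assertion, apply the theorem to $\sX$ and to $\tau_{\leq n}\sX$, which have the same $\sL_n$ by Proposition \ref{prop universal}.
\end{proof}

\section{Passing to smooth projective varieties}
\label{section projective}

From now on, $k$ is an infinite field. In \cite[Lemma 4.4 and Construction 4.5]{BHS}, a singular example is made smooth by realizing it as a fibre over an $\A^1$-rigid variety, and made proper by a blow-up at the cost of one extra dimension in the test scheme. We use the same two ideas, arranged so that the test scheme does not change.

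Recall that a rational map from a smooth variety to an abelian variety is a morphism, and that abelian varieties define $\A^1$-invariant sheaves of sets \cite[\S 3]{Milne}.

\begin{lem}\label{lem Bertini}
Every projective $k$-scheme $Y$ is the fibre over $0$ of a morphism from a smooth projective variety $X$ to an abelian variety $A$.
\end{lem}

\begin{proof}
Let $Y \subset \P^N$, with $N \geq 1$, be defined by forms $F_1, \ldots, F_r$ of the same degree $m \geq 1$. Let $A$ be an abelian variety of dimension $N+r$, let $L$ be the square of a very ample line bundle on $A$, and choose $\tau \in H^0(A,L)$ with $\tau(0) \neq 0$. Let $\Gamma$ be the space of sections of $\sO(m) \boxtimes L$ which vanish on $\P^N \times \{0\}$. For $\Psi \in \Gamma^r$, let $X \subset \P^N \times A$ be the common zero scheme of the sections $\Phi_j = F_j \otimes \tau + \Psi_j$. Its fibre over $0$ is $Y$.

Put $\nu = \dim(\P^N \times A)$. At a geometric point $z$ outside $\P^N \times \{0\}$, the space $\Gamma$ surjects onto $1$-jets. So the $\Psi$ for which all $\Phi_j$ vanish at $z$ with dependent differentials form a set of codimension $r + (\nu - r+1) > \nu$. At a geometric point of $Y \times \{0\}$, the derivatives of the $\Phi_j$ along $A$ can be prescribed arbitrarily. So they are dependent only for $\Psi$ in a set of codimension $N+1 > \dim Y$.

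Hence $X$ is a smooth complete intersection of dimension $2N$ for general $\Psi$. Such a $\Psi$ exists over $k$, as $k$ is infinite. Since $\sO(m) \boxtimes L$ is ample, $X$ is geometrically connected.
\end{proof}

\begin{prop}\label{prop projective}
Let $\overline Q \to \A^r$ be a projective morphism and let $Q \subset \overline Q$ be an open subscheme whose complement lies over a closed subset $D \subset \A^r$. Then there exist a smooth projective variety $X$ and an \'etale morphism $B^\circ \to \A^r$, whose fibre over the origin is a single $k$-point, with the following property.

Let $T$ be a smooth $k$-scheme with a morphism $T \to B^\circ$ such that the preimage of $D$ is nowhere dense in $T$. Regard $Q_T = Q \times_{\A^r} T$ as a sheaf on $Sm/T$. Then there is a morphism $Q_T \to X$ which identifies $\sL_n(Q_T)(V)$ with a union of connected components of $\sL_n(X)(V)$, for all $0 \leq n \leq \infty$ and all essentially smooth $T$-schemes $V$.
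\end{prop}

\begin{proof}
After blowing up $\overline Q \setminus Q$, we may assume that it is the support of an effective Cartier divisor $N$. Let $B$ be an abelian variety of dimension $r$. Local coordinates at $0$ define the required \'etale map on a small open neighbourhood $B^\circ$ of $0$. By taking a closure in a projective space over $B$, we find a projective $B$-scheme $Y$ whose restriction to $B^\circ$ is $\overline Q \times_{\A^r} B^\circ$. Choose $X \to A$ with fibre $Y$ as in Lemma \ref{lem Bertini}. On $Sm/T$, we have inclusions
\[
Q_T \subset \overline Q_T \subset Y \times T \subset X \times T.
\]
By Lemma \ref{lem fibre}, it suffices to show that each is the inclusion of a fibre of a map to an $\A^1$-invariant sheaf of sets. For the third, use $X \to A$ and the zero section. For the second, use $Y \to B$ and the given section $T \to B$.

For the first, let $\sG(V)$ be the set of effective Cartier divisors on $V \in Sm/T$ supported on the preimage $V_D$ of $D$. Since $V_D$ is nowhere dense for every such $V$, these divisors can be pulled back along all $T$-morphisms, and $\sG$ is a sheaf. A prime divisor of $V \times \A^1$ contained in $V_D \times \A^1$ is an irreducible component of the latter, so it comes from $V$. Thus $\sG$ is $\A^1$-invariant. Pulling back $N$ defines a map $\overline Q_T \to \sG$, whose fibre over the zero divisor is $Q_T$.
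\end{proof}

\section{Examples of varieties for which lower truncations do not suffice}
\label{section examples}

\subsection{Examples showing that the bound on the dimension is optimal}

Fix $d \geq 1$. In this subsection,
\[
T = \Spec k[x_1, \ldots, x_d], \qquad f = x_1 + \cdots + x_d,
\]
and $U$ is the Henselization of $T$ at the origin. Sheaves are taken on $Sm/T$.

The plan is to cover $\A^1_T$ by $d+2$ schemes and join them by algebraic simplices, leaving out the simplex of top dimension. The resulting hole is invisible to $(d-1)$-groupoids, but we shall detect it with an $\A^1$-invariant sheaf. The device of multiplying the equation of a double cover by the square of a new variable is taken from \cite[Construction 4.3]{BHS}.

\begin{construction}\label{construction Q}
Let $(\sigma_0 : \sigma_1)$ be coordinates on $\P^1$ and let $\sigma = \sigma_1/\sigma_0$. Put $g = \sigma_0\sigma_1^3 + \epsilon\, \sigma_0^3 \sigma_1$, where $\epsilon = 1$ in characteristic $3$ and $\epsilon = 0$ otherwise.
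\begin{itemize}
\item[(1)] Define double covers $E \to \P^1_k$ and $R \to \P^1_T$, inside the total spaces of $\sO(2)$ and $\sO(1)$ respectively, by
\[
E \colon\ v^2 + \sigma_0^2 v = g, \qquad\quad R \colon\ w^2 - \sigma_1 w = f \sigma_0^2.
\]
Then $E$ is an elliptic curve. Let $e \in E(k)$ be the point $\sigma = v = 0$. The scheme $C := E \times_{\P^1} R$ is finite over $E \times T$.

\item[(2)] Let $(s : t : y_1 : \cdots : y_d)$ be coordinates on $\P^{d+1}$. In the total space of $\sO(2,1) \oplus \sO(1,1)$ over $\P^1 \times \P^{d+1} \times T$, with fibre coordinates $(v',w')$, let $\overline Q$ be defined by
\[
s\, t\, y_1 \cdots y_d = 0, \qquad v'^2 + \sigma_0^2 s v' = g s^2, \qquad w'^2 - \sigma_1 t w' = f\sigma_0^2 t^2.
\]
It is finite over $\P^1 \times \P^{d+1} \times T$, hence projective over $T$.

\item[(3)] Let $\Sigma$ be the ordered set of symbols $s < t < 1 < \cdots < d$. Let $Q \subset \overline Q$ be the union of the open subschemes
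\[
Q_s = \{s \neq 0\}, \qquad Q_t = \{t \neq 0\}, \qquad Q_i = \{x_i y_i \neq 0\} \quad (1 \leq i \leq d).
\]
Its complement lies over $\{x_1 \cdots x_d = 0\}$. For $\emptyset \neq I \subset \Sigma$, put $Q_I = \bigcap_{j \in I} Q_j$. The first equation in (2) gives $Q_\Sigma = \emptyset$.

\item[(4)] The formulas $v = v'/s$ and $w = w'/t$ define morphisms $Q_s \to E$ and $Q_t \to R$, and hence a morphism $Q_s \cap Q_t \to C$.

\item[(5)] Let $\alpha \in Q_t(T)$ be the section with $\sigma_0 = 1$, $\sigma_1 = 1-f$, $t = w' = 1$ and all other coordinates zero. Let $\beta \in Q_s(T)$ be the section with $\sigma_0 = s = 1$ and all other coordinates zero.
\end{itemize}
\end{construction}

\begin{lem}\label{lem equal}
The sections $\alpha$ and $\beta$ have the same image in $\pi_0^{(d-1)}(Q)(U)$.
\end{lem}

\begin{proof}
Consider the following schemes over $\A^1_T = \{\sigma_0 \neq 0\}$:
\begin{align*}
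F_s &= \{v^2 + v = \sigma^3 + \epsilon\sigma,\ v \neq -1\}, \\
F_t &= \{w^2 - \sigma w = f,\ w \neq 0\}, \\
F_i &= \{x_i \neq 0\} \subset \A^1_T \qquad (1 \leq i \leq d).
\end{align*}
Let $F_I$ be the fibre product over $\A^1_T$ of the $F_j$ with $j \in I$. Define a semi-simplicial presheaf by $K_p = \coprod_{|I| = p+1} F_I$ for $0 \leq p \leq d$ and $K_p = \emptyset$ for $p>d$, with the projections as face maps. Let $\sK$ be its realization.

We claim that $\tau_{\leq d-1}\sK \to \A^1_T$ is an equivalence. Let $V$ be a smooth Henselian local scheme over $T$ and let $\sigma \in \A^1(V)$. The fibre of $\sK(V)$ over $\sigma$ is the $d$-skeleton of the join of the sets $\Hom_{\A^1_T}(V,F_j)$, $j \in \Sigma$. At least one of these sets is a singleton. Indeed, if some $x_i$ is a unit on $V$, take $j = i$. Otherwise $f$ vanishes at the closed point, and by Hensel's lemma we may take $j = t$ if $\sigma$ is a unit and $j=s$ if it is not. So the join is a cone, and its $d$-skeleton is $(d-1)$-connected. This proves the claim.

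Let $|I| = p+1 \leq d+1$. Denote the barycentric coordinates of $\Delta^p$ by $(\lambda_j)_{j \in I}$. Define $F_I \times \Delta^p \to Q$ over $\A^1_T$ by
\[
(s,v') = (\lambda_s, \lambda_s v), \qquad (t,w') = (\lambda_t, \lambda_t w), \qquad y_i = \lambda_i/x_i,
\]
where the coordinates belonging to an index outside $I$ are set equal to $0$. The equations of $\overline Q$ hold, the first one because $I \neq \Sigma$. The image lies in $Q$ because $s + t + \sum x_i y_i = 1$. These morphisms are compatible with the face maps, so they define a map $\sK \to \Sing(Q)$. Truncating, we obtain
\[
h \colon \A^1_T \simeq \tau_{\leq d-1}\sK \to \sS_{d-1}(Q) \to \sL_{d-1}(Q).
\]
The vertices $(\sigma,w) = (1-f,1) \in F_t(T)$ and $(\sigma,v) = (0,0) \in F_s(T)$ of $\sK(T)$ map to $\alpha$ and $\beta$. So the images of $\alpha$ and $\beta$ are the restrictions of $h$ along two sections of $\A^1_T$. They are homotopic because $\sL_{d-1}(Q)$ is $\A^1$-invariant.
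\end{proof}

We now construct a sheaf that separates $\alpha$ from $\beta$. As in \cite{Ayoub}, it comes from an $\A^1$-local complex over a base of positive dimension.

\begin{construction}
For $J \subset \{1, \ldots, d\}$ and $V \in Sm/T$, let $V_J \subset V$ be the locus where $x_i = 0$ for all $i \notin J$. It is smooth over $k$. Put $C_J = C$ for $J \neq \emptyset$ and $C_\emptyset = E \times T$. Define
\[
M_J(V) := \bigoplus_{V'} \Z[\Hom_T(V', C_J)],
\]
where $V'$ runs through the connected components of $V_J$. This is a presheaf of abelian groups on $Sm/T$. A $T$-morphism $V_J \to C_J$ has a \emph{class} in $M_J(V)$, namely the sum of its restrictions to the components.

For $J' \subsetneq J$, restriction to $V_{J'}$, followed by the projection $C \to E \times T$ if $J' = \emptyset$, gives a map $r_{J'} \colon M_J \to M_{J'}$. These maps form a commutative cube. Let $M_\bullet$ be its total complex: $M_p = \bigoplus_{|J| = p} M_J$ for $0 \leq p \leq d$, and
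\[
\partial = \sum_{\nu = 1}^p (-1)^\nu\, r_{J \setminus \{j_\nu\}} \quad \text{on } M_J, \text{ where } J = \{j_1 < \cdots < j_p\}.
\]
Let $\sM$ be the presheaf of spaces associated with $M_\bullet$ by the Dold--Kan correspondence.
\end{construction}

\begin{lem}\label{lem M}
The presheaf $\sM$ is an $\A^1$-invariant sheaf. Taking the coefficient of $e$ in $M_0(U) = \Z[E(k)]$ induces a homomorphism $\kappa \colon \pi_0(\sM(U)) \to \Z$.
\end{lem}

\begin{proof}
The scheme $C_J$ is finite over $E \times T$, and smooth $k$-schemes are normal. So a $T$-morphism to $C_J$ from a dense open subset of $V_J$ extends uniquely to $V_J$, and a $T$-morphism $V_J \times \A^1 \to C_J$ factors through $V_J$. In particular, $M_J$ is $\A^1$-invariant.

Let $\{V_1 \subset V,\ V_2 \to V\}$ be an elementary Nisnevich cover and let $W = V_1 \times_V V_2$. The sequence
\[
0 \to M_J(V) \to M_J(V_1) \oplus M_J(V_2) \to M_J(W) \to 0
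\]
is a direct sum over the components of $V_J$. Over a component that meets $V_1$, the maps $M_J(V) \to M_J(V_1)$ and $M_J(V_2) \to M_J(W)$ are restrictions to dense open subsets, hence isomorphisms. Over any other component, the terms for $V_1$ and $W$ vanish and $M_J(V) \to M_J(V_2)$ is an isomorphism. So the sequence is exact, and $\sM$ satisfies descent.

The group $\pi_0(\sM(U))$ is the cokernel of $\bigoplus_i M_{\{i\}}(U) \to \Z[E(k)]$. The scheme $U_{\{i\}}$ is the spectrum of a discrete valuation ring $(\sO, \fm)$ with uniformizer $f = x_i$, and $M_{\{i\}}(U)$ is free on the $T$-morphisms $\Spec \sO \to C$. If one of these specialized to $e$, we would have $w(w - \sigma) = x_i$ with $\sigma \in \fm$ and $w \in \sO$. This forces $w \in \fm$ and then $x_i \in \fm^2$, which is absurd. So the coefficient of $e$ vanishes on boundaries.
\end{proof}

\begin{lem}\label{lem different}
The sections $\alpha$ and $\beta$ have different images in $\pi_0^{\A^1}(Q)(U)$.
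\end{lem}

\begin{proof}
Let $N_p = \coprod_{|I| = p+1} Q_I$ be the ordered \v{C}ech nerve of the open cover $(Q_j)_{j \in \Sigma}$, with coproducts taken in presheaves. The sheafification of its realization is $Q$. We shall define a chain map $\phi \colon \Z[N_\bullet] \to M_\bullet$.

For $0 \leq p \leq d$, let $I_p$ consist of the first $p+1$ elements of $\Sigma$ and let $J_p = \{1, \ldots, p\}$. Thus $I_0 = \{s\}$, $J_0 = \emptyset$, and $I_p = \{s,t,1, \ldots, p-1\}$ for $p \geq 1$. Construction \ref{construction Q}(4) provides morphisms $Q_{I_p} \to C_{J_p}$. For $z \in Q_{I_p}(V)$, let $\phi(z) \in M_{J_p}(V)$ be the class of
\[
V_{J_p} \subset V \xrightarrow{z} Q_{I_p} \to C_{J_p}.
\]
Let $\phi$ be zero on all the other $Q_I$. We check that $\partial\phi(z) = \phi(\partial z)$ for $z \in Q_I(V)$, where $|I| = p+1 \geq 2$.
\begin{itemize}
\item[(a)] Suppose $I = \Sigma$. Then $Q_I = \emptyset$, so $V = \emptyset$ and $M_\bullet(V) = 0$.
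\item[(b)] Suppose $p \leq d$ and $I = I_p$. For $1 \leq j < p$, the function $x_j$ is invertible on $V$, so $V_{J_p \setminus \{j\}} = \emptyset$. Hence $\partial\phi(z) = (-1)^p r_{J_{p-1}}\phi(z)$. The only face of $z$ contributing to $\phi(\partial z)$ is the last one, and it contributes the same element.
\item[(c)] Suppose $p \leq d$ and $I \neq I_p$. Then $\phi(z) = 0$. A face of $z$ can contribute to $\phi(\partial z)$ only if $I = I_{p-1} \cup \{j\}$ with $p \leq j \leq d$. In that case $x_j$ is invertible on $V$ and $j \notin J_{p-1}$, so $M_{J_{p-1}}(V) = 0$.
\end{itemize}
So $\phi$ is a chain map. It induces a map from the realization of $N_\bullet$ to $\sM$. By Lemma \ref{lem M}, this extends to $Q$ and then to $L_{\A^1}(Q)$. We obtain a map
\[
\pi_0^{\A^1}(Q)(U) \to \pi_0(\sM(U)) \xrightarrow{\kappa} \Z.
\]
The section $\alpha$ factors through $Q_t$, so it goes to $0$. The section $\beta$ factors through $Q_s$ and its image in $E$ is $e$, so it goes to $1$.
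\end{proof}

\begin{thm}\label{thm sharp}
Let $n \geq 0$ and let $U$ be the Henselization of $\A^{n+1}_k$ at the origin. There exists a smooth projective variety $X_n$ over $k$ for which the map
\[
\pi_0^{\A^1}(X_n)(U) = \pi_0^{(n+1)}(X_n)(U) \to \pi_0^{(n)}(X_n)(U)
\]
is not injective.
\end{thm}

\begin{proof}
The equality holds by Theorem \ref{thm comparison}. Take $d = n+1$ and apply Proposition \ref{prop projective} to $Q \subset \overline Q$, with $D = \{x_1 \cdots x_d = 0\}$ and the identity morphism of $B^\circ$. Call the resulting variety $X_n$. As $U$ is also the Henselization of $B^\circ$ at its point over the origin, we get compatible injections $\pi_0^{(m)}(Q)(U) \to \pi_0^{(m)}(X_n)(U)$ for $0 \leq m \leq \infty$. Now apply Lemmas \ref{lem equal} and \ref{lem different}.
\end{proof}

\subsection{A universal example}

The varieties $X_n$ grow in dimension with $n$. To fit them into one variety, we express an arbitrary system of equations through a fixed system whose coefficients are functions of four auxiliary variables $p,q,a,b$.

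The tool is the following computation. Ideals of this shape were used by McCullough \cite{McCullough} to obtain large projective dimension with few generators, a phenomenon going back to Burch \cite{Burch} and Kohn \cite{Kohn}.

\begin{lem}\label{lem colon}
Let $I = (g_1, \ldots, g_M) \subset k[p,q]$. In $k[p,q,a,b]$, put
\[
G = \sum_{j=1}^M g_j\, a^{j-1} b^{M-j}, \qquad H = (ab)^{M-1}.
\]
For an element $z$ of a flat $k[p,q,a,b]$-algebra $\sO$, we have $Hz \in (a^M, b^M, G)\sO$ if and only if $z \in I\sO + (a,b)\sO$.
\end{lem}

\begin{proof}
The colon ideal $(a^M,b^M,G) : H$ commutes with flat base change, so we may take $\sO = k[p,q,a,b]$. If $Hz \in (a^M,b^M,G)$, comparing the coefficients of $a^{M-1}b^{M-1}$ shows that $z(p,q,0,0) \in I$. Conversely, modulo $(a^M,b^M)$ we have $aH \equiv bH \equiv 0$ and $g_j H \equiv a^{M-j}b^{j-1}G$.
\end{proof}

\begin{construction}\label{construction universal}
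Give $\A^8$ the coordinates $\xi, \xi', \eta, \mu, \mu', \gamma_1, \gamma_2, \gamma_3$. Give $\A^{11}$ the coordinates $\ell$, $\ell'$ and $c_{\nu j}$ for $1 \leq \nu, j \leq 3$.
\begin{itemize}
\item[(1)] Put $z_1 = \ell - \mu$, $z_2 = \ell' - \mu'$ and $z_3 = \ell\ell'$. Let $P^\circ \subset \A^8 \times \A^{11}$ be defined by
\[
\eta z_\nu = c_{\nu 1}\, \xi + c_{\nu 2}\, \xi' + c_{\nu 3}\, \gamma_\nu \qquad (\nu = 1,2,3).
\]
\item[(2)] Let $\overline P$ be the scheme-theoretic closure of $P^\circ$ in $\A^8 \times \P^{11}$. Let $P \subset \overline P$ be obtained by removing the points at infinity of the fibre over $0 \in \A^8$.
\item[(3)] Let $X$ and $B^\circ \to \A^8$ be given by Proposition \ref{prop projective}, applied to $P \subset \overline P$ with $D = \{0\}$.
\end{itemize}
\end{construction}

\begin{thm}\label{thm universal}
Let $X$ be the smooth projective variety of Construction \ref{construction universal}. Let $Y$ be a quasi-projective $k$-scheme, let $(U,u)$ be a smooth Henselian local scheme over $k$, and let $U'$ be the Henselization of $U \times \A^4$ at $(u,0)$. There are maps
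\[
\sL_n(Y)(U) \to \sL_n(X)(U') \qquad (0 \leq n \leq \infty),
\]
compatible as $n$ varies, each of which makes its source a retract of a union of connected components of its target.
\end{thm}

\begin{proof}
By \cite[Lemme 1.5]{Jouanolou}, there is a torsor $\widetilde Y \to Y$ under a vector bundle with $\widetilde Y$ affine. Its pullback to any smooth scheme over $k$ mapping to $Y$ is an $\A^1$-weak equivalence, so it is one itself. We may therefore assume that $Y$ is affine. After introducing further variables, $Y \subset \A^N$ is defined by equations of degree $\leq 2$, with $N \geq 1$. Write these as $\sum_{i,j=0}^N \lambda_{ij} y_i y_j = 0$, where $y_0 = 1$.

Let $\Lambda$ be the vector space of matrices $(t_{ij})_{0 \leq i,j \leq N}$ which satisfy $t_{i0} = t_{0i}$ for all $i$ and $\sum \lambda_{ij} t_{ij} = 0$ for each of these equations. For a $k$-algebra $\sO$ and $y, y' \in \sO^{N+1}$ with $y_0 = y_0' = 1$, we have
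\begin{equation}\label{eq Lambda}
(y_i y_j') \in \sO \otimes \Lambda \iff y = y' \text{ and } (y_1, \ldots, y_N) \in Y(\sO).
\end{equation}

\emph{Step 1: the coefficients.} For $0 \leq i,j \leq N$, put $m_i = p^i q^{N-i}$ and $m_j' = m_j^{N+1}$. The products $m_i m_j'$ are distinct monomials of the same degree. Consider the ideals
\[
I_1 = (m_1, \ldots, m_N), \quad I_2 = (m_1', \ldots, m_N'), \quad I_3 = \Big(\sum t_{ij}\, m_i m_j' \ :\ (t_{ij}) \in \Lambda\Big)
\]
of $k[p,q]$. Choose $M \geq 2$ such that each has $M$ generators, and let $G_1, G_2, G_3$ and $H$ be the corresponding polynomials of Lemma \ref{lem colon}. Define $\A^4 \to \A^8$ by
\[
(\xi, \xi', \eta, \mu, \mu', \gamma_1, \gamma_2, \gamma_3) = (a^M, b^M, H, m_0, m_0', G_1, G_2, G_3).
\]
This morphism is non-constant and preserves the origin. So $T := \A^4 \times_{\A^8} B^\circ$ is \'etale over $\A^4$, with a single point $\iota \colon \Spec k \to T$ over the origin, and $T \to B^\circ$ satisfies the hypothesis of Proposition \ref{prop projective}.

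For a $T$-scheme $V$, let $V_0$ be its fibre over $\iota$. For a sheaf $\sF$ on $Sm/k$, let $\iota_*\sF$ be the sheaf $V \mapsto \sF(V_0)$ on $Sm/T$. We shall construct maps of sheaves on $Sm/T$
\begin{equation}\label{eq retract}
Y \times T \xrightarrow{\ \theta\ } P_T \xrightarrow{\ \rho\ } \iota_* Y
\end{equation}
whose composite is the restriction $Y(V) \to Y(V_0)$.

\emph{Step 2: the map $\theta$.} On the affine scheme $Y \times \A^4$, put $\ell = \sum y_i m_i$ and $\ell' = \sum y_j m_j'$. Then $z_\nu$ lies in the ideal generated by $I_\nu$. This is clear for $\nu = 1,2$ and follows from \eqref{eq Lambda} for $\nu = 3$. By Lemma \ref{lem colon}, we can choose functions $c_{\nu j}$ on $Y \times \A^4$ satisfying the equations of $P^\circ$. This defines $\theta$.

\emph{Step 3: the map $\rho$.} Let $V \in Sm/T$ and take a $T$-morphism $V \to P_T$. The schemes $P$ and $P^\circ$ have the same fibre over $0$, so the preimage $V' \subset V$ of $P^\circ$ is an open neighbourhood of $V_0$. Let $W \subset V'$ be the locus $a = b = 0$. By Lemma \ref{lem colon}, each $z_\nu$ restricts to a section of $I_\nu \sO_W$.

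Let $\fm = (p,q)$. Since $W$ is flat over $k[p,q]$, we have
\[
\fm^e\sO_W / \fm^{e+1}\sO_W = \sO_{V_0} \otimes_k k[p,q]_e \qquad (e \geq 0).
\]
If an ideal $I$ is generated by a subspace $L \subset k[p,q]_e$, the image of $I\sO_W$ in this quotient is $\sO_{V_0} \otimes L$. Applying this to $I_1$ and $I_2$, we see that $\ell$ and $\ell'$ have leading forms
\[
\sum_i y_i m_i \qquad \text{and} \qquad \sum_j y_j' m_j'
\]
for unique $y_i, y_j' \in \sO(V_0)$, and that $y_0 = y_0' = 1$. Applying it to $I_3$ and $z_3 = \ell\ell'$ gives $(y_i y_j') \in \sO(V_0) \otimes \Lambda$. By \eqref{eq Lambda}, $(y_1, \ldots, y_N)$ is a point of $Y(V_0)$. This construction is natural in $V$ and defines $\rho$. By construction, $\rho\theta$ is the restriction map.

\emph{Step 4: conclusion.} The sheaf $\iota_*\sL_n(Y)$ is $n$-truncated and $\A^1$-invariant. By Proposition \ref{prop universal}, the maps \eqref{eq retract} induce maps
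\[
\sL_n(Y)|_{Sm/T} \to \sL_n(P_T) \to \iota_*\sL_n(Y),
\]
whose composite is again restriction to the fibre over $\iota$. The scheme $U'$ is essentially smooth over $T$, and the projection $U' \to U$ restricts to an isomorphism $U_0' \cong U$. Hence the composite
\[
\sL_n(Y)(U) \to \sL_n(Y)(U') \to \sL_n(P_T)(U') \to \sL_n(Y)(U)
\]
is homotopic to the identity. Finally, $\sL_n(P_T)(U')$ is a union of connected components of $\sL_n(X)(U')$ by Proposition \ref{prop projective}. All these maps are compatible as $n$ varies.
\end{proof}

\begin{cor}\label{cor universal}
For every $n \geq 0$, the map $\pi_0^{(n+1)}(X) \to \pi_0^{(n)}(X)$ fails to be injective on the Henselization of $\A^{n+5}_k$ at the origin. In particular, $\pi_0^{\A^1}(X) \to \pi_0^{(n)}(X)$ is not an isomorphism for any finite $n$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm universal} to the variety $Y = X_n$ and the scheme $U$ of Theorem \ref{thm sharp}.
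\end{proof}

\begin{rmk}
Theorem \ref{thm sharp} shows that the bound $\dim U \leq n$ is exact when the variety may depend on $n$. For the fixed variety $X$, Corollary \ref{cor universal} determines the range only up to an additive constant. We do not know whether a single variety can achieve failure in dimension $n+1$ for all $n$. Nor do we know the least dimension of a variety with the property in Theorem \ref{thm universal}.
\end{rmk}

\end{document}
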